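\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem*{oniontheorem}{Onion--Skin Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pt}[1]{\mathbf{#1}}

\begin{document}
\title{Onion skins, a trapezoid and a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Onion--Skin Theorem of Haase and Schicho says that a convex lattice
polygon of area $a$ and level $\ell$, with $b$ boundary lattice points,
satisfies $2\ell b\le 2a+9\ell^2$, with equality exactly for the multiples
of the standard triangle. We give a short proof by averaging two bounds in
terms of the lattice width $w$. Scott's inscribed trapezoid gives
$wb\le 2a+2w^2$, and a largest inscribed triangle gives $wb\le 6a$. The
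same argument proves Scott's inequality $b\le 2i+7$ and settles both
equality cases.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The story so far}
In 1976, Scott~\cite{Scott} showed that a convex lattice polygon with
$i>0$ interior lattice points has at most $2i+7$ lattice points on its
boundary. Haase and Schicho~\cite{HS} found that one can do better by
recording how often the polygon can be peeled like an onion. Their
Onion--Skin Theorem is recalled in Section~\ref{sec:onions}.

This note explains how both results follow from inscribing a trapezoid
and a triangle in the polygon. A reader who wants to see the whole
argument at a glance will find it in Section~\ref{sec:conclusion}.

\subsection{Polygons and their parameters}
Throughout, a \emph{polygon} $P$ is convex and two-dimensional, and has
its vertices in $\Z^2$. We write $a$ for its area, and $b$ and $i$ for its
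numbers of boundary and interior lattice points. An edge $e$ containing
$b_e+1$ lattice points has \emph{lattice length} $b_e$, so that
$b=\sum_e b_e$.

We use one result without proof, and only to translate between $a$
and~$i$.

\begin{theorem}[Pick~\cite{Pick}]
Every polygon satisfies $2a=2i+b-2$.
\end{theorem}

\subsection{Lattice equivalence and width}\label{ssec:width}
A \emph{lattice equivalence} is a map $\pt{x}\mapsto A\pt{x}+\pt{y}$ with
$A\in\operatorname{GL}_2(\Z)$ and $\pt{y}\in\Z^2$. We write $P\cong Q$ if
such a map takes $P$ to $Q$. The \emph{standard triangle} is
$\Delta=\conv\{(0,0),(1,0),(0,1)\}$.

Call a nonconstant affine function $f$ with integer coefficients a
\emph{height}, and call $\max_P f-\min_P f$ its \emph{spread} on $P$. This
is a positive integer. The \emph{lattice width} $w$ of $P$ is the smallest
spread of a height. Lattice equivalences preserve $a$, $b$, $i$ and $w$.

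The two linear coefficients of a height of smallest spread are coprime,
so they form the second row of a matrix in $\operatorname{GL}_2(\Z)$. We
may therefore always assume that $P$ lies in the strip $0\le x_2\le w$
and touches both of its boundary lines.

\subsection{Why another proof?}
Haase and Schicho prove their theorem twice. The first
proof~\cite[\S3.1]{HS} is an induction on the level. It needs Scott's
inequality, a description of the polygons that arise by peeling, and the
``number $12$'' theorem of Poonen and Rodriguez-Villegas~\cite{PRV}. Later
they extended the inequality to rational surfaces~\cite{HS2}, and
Lubbes~\cite{Lubbes} went on to birationally ruled surfaces.
Bohnert~\cite[\S4]{Bohnert} reproved Scott's inequality by estimating the
chords of a polygon in a strip of minimal width.

The shortest proof of the Onion--Skin Theorem known to us, and the one
closest to ours, is the second proof of Haase and
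Schicho~\cite[\S3.2]{HS}, which is modeled on Scott's. It fits $P$ into a
box and bounds the area twice. The first bound comes from a trapezoid.
For the second, one shears $P$ until its top is nearly above its bottom,
and then uses points on all four sides of the box. The proof ends by
comparing the regions where two quadratic polynomials in two variables
are nonnegative. The choice of the shear and the equality case are left
as exercises.

We keep the trapezoid (Lemma~\ref{lem:trapezoid}) and the observation
that $w\ge2\ell$ (Lemma~\ref{lem:level}). The box, the shear and the
second area estimate are replaced by the inequality $wb\le6a$
(Lemma~\ref{lem:triangle}), which takes a few lines and needs no
coordinates. Both of our bounds are linear in $a$ and $b$, so a weighted
average replaces the comparison of regions. It also tells us where to
look for equality.

The convex geometry behind Lemma~\ref{lem:triangle} is classical. Its
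proof amounts to a proof of Rademacher's inequality
$\operatorname{area}(P-P)\le6a$ for the difference body~\cite{Rademacher},
the planar case of the Rogers--Shephard inequality~\cite{RS}. Choosing a
largest inscribed simplex is a standard device as well; see for
instance~\cite{LZ}. What appears to be new is the use of these ideas to
prove the inequalities of Scott and of Haase and Schicho.

\section{Examples}\label{sec:examples}

Three families show what to expect from the two bounds for $wb$. Let
$m\ge k\ge1$ be integers, and let $\Gamma=\conv\{(0,0),(2,1),(1,2)\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|ccc}
P & w & b & wb & 2a+2w^2 & 6a\\ \hline
{[0,m]\times[0,k]} & k & 2m+2k & 2mk+2k^2 & 2mk+2k^2 & 6mk\\
k\Gamma & 2k & 3k & 6k^2 & 11k^2 & 9k^2\\
k\Delta & k & 3k & 3k^2 & 3k^2 & 3k^2
\end{array}
\]
The first bound is the better one for long rectangles, and the second is
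better for $k\Gamma$. Both are exact for $k\Delta$.

We also recall from~\cite[\S1]{HS} that every pair $(b,i)$ allowed by
Scott's theorem occurs. For $i=0$ and $b\ge3$, take
$\conv\{(0,0),(b-2,0),(0,1)\}$. For $i\ge1$ and $b=3$, take
$\conv\{(0,0),(i+1,1),(1,2)\}$. For $i\ge1$ and $4\le b\le2i+6$, take
\[
\conv\{(0,0),(b-4,0),(i+1,1),(0,2)\}.
\]
Finally, $3\Delta$ has $(b,i)=(9,1)$.

\section{A proof of $b\le 2i+7$, with a parameter}\label{sec:proof}

\begin{proposition}\label{prop:main}
Let $P$ be a polygon, and let $t$ be a real number with $0<2t\le w$. Then
\[
2tb\le 2a+9t^2,
\]
with equality if and only if $P\cong3t\Delta$.
\end{proposition}

This contains Scott's theorem. If $i>0$, then $w\ge2$, so we may take
$t=1$. Pick's formula turns the result into $b\le2i+7$, with equality if
and only if $P\cong3\Delta$.

\subsection{Scott's trapezoid}

\begin{lemma}[Scott~\cite{Scott}]\label{lem:trapezoid}
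Every polygon satisfies $wb\le 2a+2w^2$.
\end{lemma}

\begin{proof}
Place $P$ in the strip $0\le x_2\le w$ as in
Subsection~\ref{ssec:width}. It meets the top and bottom lines in segments
of lengths $q,q'\ge0$. These contain $q+q'+2$ lattice points, and each of
the lines $x_2=1,\dots,w-1$ meets the boundary of $P$ in two points. Hence
$b\le q+q'+2w$. The convex hull of the two segments is a possibly
degenerate trapezoid inside $P$ (Figure~\ref{fig:area}, left), so
\begin{equation}\label{eq:trapezoid}
2a\ \ge\ w(q+q')\ \ge\ w(b-2w).
\end{equation}
This is the claim.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!30] (1,0)--(4,0)--(3,3)--(2,3)--cycle;
\draw[dashed] (-0.4,0)--(5.4,0) (-0.4,3)--(5.4,3);
\draw[thick] (1,0)--(4,0)--(5,1)--(5,2)--(3,3)--(2,3)--(0,2)--(0,1)--cycle;
\foreach \x in {0,...,5} \foreach \y in {0,...,3} \fill (\x,\y) circle (1.8pt);
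\node[above] at (2.5,3) {$q$};
\node[below] at (2.5,0) {$q'$};
\draw[<->] (-0.8,0)--(-0.8,3) node[midway,left] {$w$};
\begin{scope}[xshift=8cm]
\fill[gray!30] (2,1)--(5,2)--(3,3)--cycle;
\foreach \x/\y in {1/0,4/0,5/1,5/2,3/3,2/3,0/2,0/1} \draw (2,1)--(\x,\y);
\draw[thick] (1,0)--(4,0)--(5,1)--(5,2)--(3,3)--(2,3)--(0,2)--(0,1)--cycle;
\foreach \x in {0,...,5} \foreach \y in {0,...,3} \fill (\x,\y) circle (1.8pt);
\node at (2.1,0.55) {$\pt{x}$};
\node at (4.4,2.7) {$e$};
\end{scope}
\end{tikzpicture}
\caption{The trapezoid in~\eqref{eq:trapezoid} and the triangles
in~\eqref{eq:fan}.}
\label{fig:area}
\end{figure}

\subsection{A largest triangle}

\begin{lemma}\label{lem:triangle}
Every polygon satisfies $wb\le 6a$.
\end{lemma}

\begin{proof}
For an edge $e$ running counterclockwise from $\pt{p}$ to
$\pt{p}+b_e\pt{u}$, put $h_e(\pt{x})=\det(\pt{u},\pt{x}-\pt{p})$. This is
a height whose minimum on $P$ is $0$. Cutting $P$ into triangles with
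apex $\pt{x}$ (Figure~\ref{fig:area}, right) gives
\begin{equation}\label{eq:fan}
\sum_e b_e\,h_e(\pt{x})=2a\qquad\text{for every }\pt{x}\in P.
\end{equation}

Let $\pt{v}_1,\pt{v}_2,\pt{v}_3\in P$ span a triangle of largest area.
Write a point $\pt{x}\in P$ as $\sum_j\lambda_j\pt{v}_j$ with
$\sum_j\lambda_j=1$. Replacing $\pt{v}_j$ by $\pt{x}$ multiplies the area
of the triangle by $|\lambda_j|$, so $\lambda_j\le1$. Since
$h_e(\pt{x})=\sum_j\lambda_jh_e(\pt{v}_j)$ and $h_e(\pt{v}_j)\ge0$, we get
\[
w\ \le\ \max_P h_e\ \le\ h_e(\pt{v}_1)+h_e(\pt{v}_2)+h_e(\pt{v}_3).
\]
Multiply by $b_e$, sum over the edges, and apply~\eqref{eq:fan} to each
$\pt{v}_j$.
\end{proof}

\subsection{Taking the average}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $w>6t$, then Lemma~\ref{lem:triangle} already gives $2tb<2a$. So let
$2t\le w\le6t$. Add $6t-w$ times the inequality of
Lemma~\ref{lem:trapezoid} to $w-2t$ times that of
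Lemma~\ref{lem:triangle}. The result is $4twb\le 4wa+2w^2(6t-w)$, that is,
\begin{equation}\label{eq:average}
2tb\ \le\ 2a+9t^2-(w-3t)^2.
\end{equation}
This proves the inequality.

Suppose that $2tb=2a+9t^2$. Then $w=3t$. Both weights are now positive,
so $wb=2a+2w^2=6a$, which gives $2a=w^2$ and $b=3w$. Thus both steps
in~\eqref{eq:trapezoid} are equalities. This means that $q+q'=w$, that $P$
is the trapezoid, and that the lines $x_2=1,\dots,w-1$ meet its boundary
in lattice points. In particular, its left side has direction $(m,1)$
with $m\in\Z$, and we can make that side vertical by the lattice
equivalence $(x_1,x_2)\mapsto(x_1-mx_2,x_2)$. The spread of $x_1$ is then
$\max(q,q')$, so
\[
\max(q,q')\ \ge\ w\ =\ q+q'.
\]
Hence $\{q,q'\}=\{0,w\}$, and $P\cong w\Delta=3t\Delta$.

Conversely, if $P\cong3t\Delta$, then $b=9t$ and $2a=9t^2$, and equality
holds.
\end{proof}

\section{Peeling the onion}\label{sec:onions}

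We recall the definition of the level from~\cite{HS}. Put $P^{(0)}=P$. As
long as $P^{(j)}$ is a polygon with interior lattice points, let
$P^{(j+1)}$ be the convex hull of these points. The last set $P^{(n)}$ so
obtained is the \emph{nucleus}. The \emph{level} of $P$ is the positive
number $\ell=n+\varepsilon$, where
\[
\varepsilon=\begin{cases}
0 & \text{if $P^{(n)}$ is a point or a segment,}\\
1/3 & \text{if $P^{(n)}\cong\Delta$,}\\
2/3 & \text{if $P^{(n)}\cong2\Delta$,}\\
1/2 & \text{otherwise.}
\end{cases}
\]

\begin{oniontheorem}[Haase and Schicho~\cite{HS}]
Every polygon $P$ satisfies the three equivalent inequalities
\begin{align*}
2\ell b&\le 2a+9\ell^2,\\
(2\ell-1)b&\le 2i+9\ell^2-2,\\
(4\ell-2)a&\le 9\ell^2+4\ell(i-1).
\end{align*}
Equality holds if and only if $P\cong k\Delta$ for a positive integer $k$.
\end{oniontheorem}

The theorem is stated in~\cite{HS} for $\ell\ge1$, but we do not need this
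assumption. We only have to check that $\ell$ is an admissible value
of~$t$.

\begin{lemma}[{\cite[\S3.2]{HS}}]\label{lem:level}
Every polygon satisfies $2\ell\le w$.
\end{lemma}

\begin{proof}
Let $f$ be a height. At an interior lattice point of a polygon $Q$ we have
$\min_Qf+1\le f\le\max_Qf-1$. So each peeling lowers the spread of $f$ by
at least $2$, and its spread on $P$ is at least $2n+s$, where $s\ge0$ is
its spread on the nucleus. We have $s\ge1$ if the nucleus is
two-dimensional, and $s\ge2$ if it is equivalent to $2\Delta$. In every
case $s\ge2\varepsilon$.
\end{proof}

\begin{proof}[Proof of the Onion--Skin Theorem]
By Pick's formula, the difference between the two sides is the same in
all three inequalities. Lemma~\ref{lem:level} lets us take $t=\ell$ in
Proposition~\ref{prop:main}. This gives the first inequality, with
equality if and only if $P\cong3\ell\Delta$.

It remains to see that $k\Delta$ has level $k/3$. For $k=1,2,3$ this is
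immediate from the definition. For $k>3$ it follows by induction, because
$(k\Delta)^{(1)}=(1,1)+(k-3)\Delta$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}
Every polygon satisfies
\[
wb\le2a+2w^2,\qquad wb\le6a,\qquad 2\ell\le w.
\]
The first two inequalities give $2tb\le2a+9t^2$ whenever $0<2t\le w$, with
equality only for $3t\Delta$.
\begin{itemize}
\item The choice $t=\ell$ is the Onion--Skin Theorem.
\item The choice $t=1$, available when $i>0$, is Scott's theorem.
\end{itemize}
With the examples of Section~\ref{sec:examples}, we also recover the
classification in~\cite{HS}. A triple $(a,b,i)$ comes from a polygon
exactly when $b\ge3$ and $i\ge0$ are integers, $2a=2i+b-2$, and
\[
i=0\qquad\text{or}\qquad b\le2i+6\qquad\text{or}\qquad(b,i)=(9,1).
\]

\subsection{Looking ahead}
The proof gives slightly more than was asked. By~\eqref{eq:average}, the
term $9\ell^2$ can be lowered by $(w-3\ell)^2$ whenever $w\le6\ell$. For
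example, it becomes $8\ell^2$ when $w=2\ell$. Lubbes~\cite{Lubbes} has
sharpened the Onion--Skin Theorem using algebraic geometry, and we do not
know whether inscribed figures can also account for his inequality.

\end{document}
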